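\documentclass[leqno,oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{de}{\sc Definition}
\newtheorem{theo}[de]{\sc Theorem}
\newtheorem{lem}[de]{\sc Lemma}
\newtheorem{cor}[de]{\sc Corollary}
\newtheorem{prop}[de]{\sc Proposition}
\newtheorem{fact}[de]{\sc Fact}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\vphi}{\varphi}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\tri}{{\vartriangle}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\T}{{\rm T}}
\newcommand{\Prv}{{\rm Pr}_S}
\newcommand{\val}{{\rm val}}
\newcommand{\kf}{{\sf KF}}
\newcommand{\pa}{{\sf PA}}
\newcommand{\gl}{{\sf GL}}
\newcommand{\bgl}{{\sf BGL}}
\newcommand{\bmm}{{\sf BM}^-}
\newcommand{\Out}{{\sf Out}}
\newcommand{\In}{{\sf In}}
\newcommand{\D}{{\sf D}}
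\newcommand{\Dc}{{\sf D_c}}
\newcommand{\N}{{\sf N}}
\newcommand{\nat}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\lbox}{\mathcal L_\Box}
\newcommand{\lbt}{\mathcal L_{\Box\tri}}
\newcommand{\lt}{\mathcal L_{\T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\core}{\textup{\textsc{core}}}
\newcommand{\faith}{\textup{\textsc{faith}}}

\begin{document}
\title[Truth and provability in {\sf KF}]{The Modal Logics of\\ Kripke-Feferman Truth and Provability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We axiomatize the joint modal logic of truth and provability in the Kripke-Feferman theory $\kf$ and show that it is decidable. More precisely, we characterize the sets of modal formulas that $\kf$ proves under a single computable realization. It follows that one rule generates all modal rules admissible in $\kf$. We also determine the principles of truth and provability that hold in each fixed-point model. For the language of truth alone, these results correct and strengthen a theorem of Nicolai and Stern: the modal logic of $\kf$ is their system $\bmm$, and not $\sf BM$, and the consistent extensions of $\kf$ have exactly nine modal logics.
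\end{abstract}
\maketitle

\section{Introduction}

Solovay \cite{sol76} showed that $\gl$ contains exactly the modal principles that Peano arithmetic proves about its provability predicate under all realizations of the propositional variables. He also axiomatized the principles that are true under all realizations. Shavrukov \cite{sha93} later answered a finer question: which sets of modal formulas consist of exactly what is provable under \emph{one} realization? Each of these questions can be asked about truth as well.

Nicolai and Stern \cite{ns21} took up this study for Kripke's fixed points \cite{kri75} and Feferman's axiomatization $\kf$ \cite{fef91}. Their main theorem states that, if $\Box$ is read as the truth predicate, the modal logic of $\kf$ is a system $\sf BM$.\footnote{All references to \cite{ns21} are to the arXiv version. Its introduction surveys the earlier work on the modal logics of revision-theoretic truth.} This system adds the schema
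\[
\tag{\faith}\Box\vphi\wedge\neg\Box\neg\vphi\ra\vphi
\]
to the logic $\bmm$ of the compositional clauses.

That statement needs a correction, because $\faith$ is not sound for $\kf$. Take a fixed point $X$ in which a truth teller $\tau_0$ is neither true nor false, while a second truth teller $\tau_1$ is both. The sentence $\tau_0\vee\neg\tau_1$ belongs to $X$, since $\neg\tau_1$ does. Its negation does not, since $\neg\tau_0$ does not. Yet both disjuncts fail in the classical model $(\nat,X)$. The example needs a gap together with a glut, so it does not affect the results of \cite{ns21} on consistent or on complete truth predicates. We will show that the modal logic of $\kf$ is $\bmm$, and we will find the modal logics of all extensions of $\kf$ (Theorem \ref{thm:nine}).

One might conclude that the modal behaviour of truth in $\kf$ can be read off the axioms after all. This is not so. Although $\kf$ does not prove $\T\gn A\ra A$ in general, it proves $A$ whenever it proves $\T\gn A$. In fact it is closed, under every realization, under the rule
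\[
\tag{\core}\frac{\Box(\vphi\ra\chi)\qquad\quad \chi\wedge\Box\eta\ra\Box\zeta}{\vphi\wedge\Box\neg\zeta\ra\Box\neg\eta}.
\]
Our main result says that this is the only further constraint. A consistent, recursively enumerable (r.e.) set of modal formulas is exactly what $\kf$ proves under some computable realization if and only if it includes $\bmm$ and is closed under modus ponens and $\core$ (Corollary \ref{cor:rules}).

We obtain this from an analysis of a richer language, with a second operator $\tri$ for provability. There we prove analogues of Solovay's first theorem (Theorem \ref{thm:joint}), of Shavrukov's theorem (Theorem \ref{thm:exact}) and, for every individual fixed point, of Solovay's second theorem (Theorem \ref{thm:true}). These results cover the extensions of $\kf$ by arithmetical axioms and by schemata such as transfinite induction. Some restriction of this kind is necessary: there is a sound r.e.\ extension of $\kf$ with modal logic $\bmm$ whose admissible rules are not r.e.\ (Proposition \ref{prop:wild}).

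We use the theorems of Solovay and Shavrukov as they stand. The idea of realizing variables by combinations of ungrounded sentences comes from \cite{ns21}. The soundness of $\core$ rests on the stage comparison equations of \cite{mos74}, applied to a fixed point that need not be least, a method used by Sato \cite{sat15} in class theory. Our semantics was suggested by the use of finite algebras to test admissibility in De Morgan algebras \cite{cm15}. A comparable joint logic, of provability and forcing, is studied in \cite{kt23}.

\subsection{Plan of the paper}
In \S\ref{sec:modal} we introduce the modal systems and prove them complete for a many-valued semantics. In \S\ref{sec:kf} we recall $\kf$ and construct the definable fixed points that we need. The completeness theorems are proved in \S\ref{sec:main}. The Appendix contains the proof of Proposition \ref{prop:wild}.

\section{Modalized principles of truth and provability}\label{sec:modal}

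\subsection{Axioms and rules}
The language $\lbox$ is built from countably many variables by $\top,\neg,\wedge,\Box$, and $\lbt$ has the further unary operator $\tri$. We put $\bot:=\neg\top$, $\vphi\vee\psi:=\neg(\neg\vphi\wedge\neg\psi)$ and $\vphi\ra\psi:=\neg\vphi\vee\psi$. Consistency of a set of modal formulas always means consistency in classical propositional logic. A \emph{maximal} set is a maximally consistent one.

\begin{de}[$\bmm$ and its extensions]
The logic $\bmm$ of \cite{ns21} is the closure under modus ponens of the tautologies and the instances of
\begin{gather*}
\Box\top,\qquad\neg\Box\bot,\qquad\Box\neg\neg\vphi\lra\Box\vphi,\qquad\Box\Box\vphi\lra\Box\vphi,\qquad\Box\neg\Box\vphi\lra\Box\neg\vphi,\\
\Box(\vphi\wedge\psi)\lra\Box\vphi\wedge\Box\psi,\qquad\Box\neg(\vphi\wedge\psi)\lra\Box\neg\vphi\vee\Box\neg\psi.
\end{gather*}
Consider also the schemata
\[
(\Out)\ \Box\vphi\ra\vphi,\quad(\D)\ \neg\Box\vphi\vee\neg\Box\neg\vphi,\quad(\In)\ \psi\ra\Box\psi,\quad(\Dc)\ \Box\psi\vee\Box\neg\psi.
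\]
For $\N\in\{\bot,\Out,\D\}$ and $\N'\in\{\bot,\In,\Dc\}$, not both $\bot$, the logic ${\sf L}(\N,\N')$ adds all formulas $\N(\vphi)\vee\N'(\psi)$ to the axioms of $\bmm$.
\end{de}

Note that $\Box$ commutes with $\vee$ in $\bmm$. The systems ${\sf M^n}$, ${\sf M^b}$, ${\sf M}$ and ${\sf M}^-$ of \cite{ns21} are ${\sf L}(\Out,\bot)$, ${\sf L}(\bot,\In)$, ${\sf L}(\Out,\In)$ and ${\sf L}(\D,\Dc)$.

\begin{de}[The logic $\bgl$]
The axioms of $\bgl$ are the $\lbt$-instances of the axioms of $\bmm$ and of
\begin{gather*}
\tri(\vphi\ra\psi)\ra(\tri\vphi\ra\tri\psi),\qquad\tri(\tri\vphi\ra\vphi)\ra\tri\vphi,\\
\Box\tri\vphi\lra\tri\vphi,\qquad\Box\neg\tri\vphi\lra\neg\tri\vphi,\\
\tag{$\core^\tri$}\tri\Box(\vphi\ra\chi)\wedge\tri(\chi\wedge\Box\eta\ra\Box\zeta)\ra\tri(\vphi\wedge\Box\neg\zeta\ra\Box\neg\eta).
\end{gather*}
Its rules are modus ponens, necessitation for $\tri$, and $\core$.
\end{de}

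With $\chi=\zeta=\bot$ and $\eta=\top$, the rule $\core$ leads from $\Box\xi$ to $\xi$. With $\vphi=\chi=\top$ it leads from $\Box\eta\ra\Box\zeta$ to $\Box\neg\zeta\ra\Box\neg\eta$.

\begin{de}
A subset of $\lbox$ or of $\lbt$ is \emph{closed} if it contains the axioms of $\bmm$ in that language and is closed under modus ponens and $\core$. A \emph{theory} is a closed set that includes $\bgl$ and is closed under necessitation for $\tri$.

The \emph{height} of a theory $\Theta$ is the least $n$ with $\tri^n\bot\in\Theta$, or $\infty$ if there is none. We call $\Theta$ \emph{disjunctive} if it is consistent and $\tri\vphi\vee\tri\psi\in\Theta$ implies $\vphi\in\Theta$ or $\psi\in\Theta$. We write $\bgl_n$ for the least theory containing $\tri^n\bot$, and $\bgl_\infty$ for $\bgl$.
\end{de}

A \emph{$\gl$-theory} is a set of $\Box$-free formulas that includes $\gl$ and is closed under modus ponens and necessitation. Height and disjunctivity are defined for $\gl$-theories in the same way. Recall that $\gl$ proves $\tri\vphi\ra\tri\tri\vphi$ and is complete for finite strict partial orders \cite{boo93}. A disjunction $\delta$ of $\tri$-formulas therefore implies $\tri\delta$, and so disjunctivity extends to any finite number of disjuncts.

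\subsection{Semantics}
We start with $\lbox$. A value is a triple $otf$ of bits, which record whether a sentence holds, whether it is true, and whether its negation is true. Let $\bB$ be the algebra of these eight triples, with $\top=110$ and
\begin{gather*}
\neg(o,t,f)=(1-o,f,t),\qquad\Box(o,t,f)=(t,t,f),\\
(o,t,f)\wedge(o',t',f')=(oo',tt',\max(f,f')).
\end{gather*}
A value is \emph{designated} if $o=1$. This is the semantics of single-rooted mixed models from \cite{ns21} in algebraic form.

Negation divides $\bB$ into four pairs: the \emph{classical} values $110,001$, the \emph{gaps} $100,000$, the \emph{gluts} $111,011$, and the \emph{unfaithful} values $010,101$. The following conditions define subalgebras:
\begin{align*}
\bB_\Out&:\ t\le o\le 1-f&&\text{(classical values and gaps)},\\
\bB_\D&:\ t\le 1-f&&\text{(everything but gluts)},\\
\bB_\In&:\ 1-f\le o\le t&&\text{(classical values and gluts)},\\
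\bB_\Dc&:\ 1-f\le t&&\text{(everything but gaps)}.
\end{align*}
Each of the four schemata $\N$ is valid in a subalgebra of $\bB$ just in case that subalgebra is included in $\bB_\N$. Since $100\wedge111=101$, a subalgebra containing both a gap and a glut is all of $\bB$. Hence these four algebras and $\bB$ are the only subalgebras that contain a gap or a glut.

\begin{prop}[Adequacy]\label{prop:eight}
$\bmm$ is the set of formulas valid in $\bB$. The logic ${\sf L}(\N,\N')$ is the set of formulas valid in both $\bB_\N$ and $\bB_{\N'}$, where an algebra with index $\bot$ is to be omitted. These nine logics are distinct, and ${\sf BM}={\sf L}(\Out,\In)$.
\end{prop}

\begin{proof}
Soundness is immediate. If $\vphi$ is not in the logic, extend the logic to a maximal $\Gamma$ containing $\neg\vphi$. Send each $\psi$ to the triple recording which of $\psi,\Box\psi,\Box\neg\psi$ lie in $\Gamma$. By the axioms of $\bmm$ this is a homomorphism into $\bB$, and it designates exactly the members of $\Gamma$. In the case of ${\sf L}(\N,\N')$ the two disjuncts of the axiom are instantiated independently, so $\Gamma$ contains all instances of $\N$ or all instances of $\N'$. The range of the homomorphism is then included in $\bB_\N$ or in $\bB_{\N'}$.

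The nine logics are distinct because they are valid in different collections of the five algebras. Finally, $\faith$ is valid in a subalgebra just in case it has no unfaithful values, that is, just in case it is included in $\bB_\Out$ or in $\bB_\In$. So the same argument applies to $\sf BM$.
\end{proof}

Provability concerns all models of a theory at once. It will turn out that, over a given arithmetical structure, four interpretations of the truth predicate suffice. We index them by $I=\{0,1,2,3\}$, and for $U\subseteq I$ we put $U^d=\{s\in I\mid 3-s\notin U\}$.

\begin{de}[The algebra $\bA$]
The $66$ elements of $\bA$ are $\one=(I,I)$, $\zero=(\varnothing,\varnothing)$, and the pairs $(O,U)$ of subsets of $I$ with $3\in U$ and $0\notin U$. We put $\top=\one$ and
\begin{gather*}
\neg(O,U)=(I\setminus O,U^d),\qquad\Box(O,U)=(U,U),\\
(O,U)\wedge(O',U')=(O\cap O',U\cap U').
\end{gather*}
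The element $(O,U)$ is \emph{designated} if $O=I$.
\end{de}

For $a=(O,U)$, let $a[s]\in\bB$ record whether $s$ lies in $O$, in $U$ and in $U^d$. Each map $a\mapsto a[s]$ is a homomorphism, and $a$ is designated just in case every $a[s]$ is. Disjunction in $\bA$ is componentwise union.

\begin{de}[Models]
An \emph{$\bA$-model} is a finite nonempty strict partial order $(W,<)$ with a value $|p|_x\in\bA$ for each variable $p$ and each $x\in W$. We evaluate $\top,\neg,\wedge,\Box$ pointwise, and say that $\vphi$ \emph{holds} at $x$ if $|\vphi|_x$ is designated. The value $|\tri\vphi|_x$ is $\one$ if $\vphi$ holds at all $y>x$, and $\zero$ otherwise.
\end{de}

\begin{lem}\label{lem:ksound}
The formulas holding throughout a given $\bA$-model form a theory.
\end{lem}

\begin{proof}
Only $\core$ and $\core^\tri$ need comment, and for both it suffices to check the rule at a single point. Write $U_\xi$ for the second component of the value of $\xi$. If the first premise holds, then $0\in U_{\neg\vphi}\cup U_\chi$. So $\vphi$ has value $\zero$ or $\chi$ has value $\one$. In the first case the conclusion holds trivially. In the second case the other premise gives $U_\eta\subseteq U_\zeta$, whence $U_\zeta^d\subseteq U_\eta^d$, and again the conclusion holds.
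\end{proof}

For completeness we assemble maximal sets into quadruples. Fix a closed set $\Theta$. For maximal $\Gamma\supseteq\Theta$ put
\[
\Gamma^\Box=\{\vphi\mid\Box\vphi\in\Gamma\},\qquad
\Gamma^\flat=\{\Box\eta\mid\Box\neg\eta\notin\Gamma\}\cup\{\neg\Box\zeta\mid\Box\neg\zeta\in\Gamma\}.
\]
A maximal $\Gamma'\supseteq\Theta$ is \emph{dual} to $\Gamma$ if it includes $\Gamma^\flat$. This relation is symmetric. By the axioms for $\top$, $\bot$, $\wedge$ and $\vee$, any finite part of $\Gamma^\flat$ follows from just two of its members, one of each kind. Hence:
\begin{equation}\label{eq:flat}
\begin{gathered}
\text{if $\Theta\cup\Gamma^\flat\cup\{\chi\}$ is inconsistent, then $(\chi\wedge\Box\eta\ra\Box\zeta)\in\Theta$}\\
\text{for some $\eta,\zeta$ with $\Box\neg\eta\notin\Gamma$ and $\Box\neg\zeta\in\Gamma$.}
\end{gathered}
\end{equation}
Note also that, for maximal extensions of $\Theta$, the inclusion $\Delta^\Box\subseteq\Gamma$ implies $\Delta^\Box\subseteq\Gamma^\Box$, because $\Box\vphi\ra\Box\Box\vphi$ is in $\Theta$.

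\begin{de}
A \emph{$\Theta$-square} is a family $(\Gamma_s)_{s\in I}$ of maximal extensions of $\Theta$ such that, for each $s$, $\Gamma_{3-s}$ is dual to $\Gamma_s$ and $\Gamma_0^\Box\subseteq\Gamma_s$. Its \emph{valuation} is the map
\[
h(\vphi)=(\{s\mid\vphi\in\Gamma_s\},\{s\mid\Box\vphi\in\Gamma_s\}).
\]
\end{de}

\begin{lem}[Existence]\label{lem:square}
Let $\Theta$ be closed.
\begin{enumerate}
\item The valuation $h$ of a $\Theta$-square takes values in $\bA$, respects $\top,\neg,\wedge,\Box$, and designates every member of $\Theta$. If $\bgl\subseteq\Theta$, then $h(\tri\vphi)\in\{\zero,\one\}$.
\item Every maximal $\Gamma\supseteq\Theta$ is the member $\Gamma_1$ of some $\Theta$-square.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equations defining the operations follow from duality and the axioms of $\bmm$. Let $h(\vphi)=(O,U)$. If $0\in U$, then $\vphi$ and $\Box\vphi$ lie in every $\Gamma_s$, so $h(\vphi)=\one$. If $3\notin U$, then $\Box\neg\vphi\in\Gamma_0$, so $h(\neg\vphi)=\one$ and $h(\vphi)=\zero$. Thus $h(\vphi)\in\bA$. The members of $\Theta$ lie in every $\Gamma_s$. For the last claim, observe that $\Gamma_0$ contains $\Box\tri\vphi$ or $\Box\neg\tri\vphi$.

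(ii) We first show that for each maximal $\Gamma\supseteq\Theta$:
\begin{equation}\label{eq:triangle}
\text{there are maximal $\Gamma',\Delta\supseteq\Theta$ with $\Gamma'$ dual to $\Gamma$ and $\Delta^\Box\subseteq\Gamma\cap\Gamma'$.}
\end{equation}
Let $J$ be the set of $\chi$ that are inconsistent with $\Theta\cup\Gamma^\flat$. It contains $\bot$ and is closed under $\vee$. Suppose that
\[
\Theta\cup\{\neg\Box\neg\vphi\mid\vphi\in\Gamma\}\cup\{\neg\Box\chi\mid\chi\in J\}
\]
were inconsistent. Then $\Theta$ would contain $\Box\neg\vphi\vee\Box\chi$, and so $\Box(\vphi\ra\chi)$, for a single $\vphi\in\Gamma$ and a single $\chi\in J$. Take $\eta,\zeta$ as in \eqref{eq:flat}. By $\core$, the formula $\vphi\wedge\Box\neg\zeta\ra\Box\neg\eta$ is in $\Theta$. But it is not in $\Gamma$, a contradiction.

So the displayed set has a maximal extension $\Delta$. If $\xi\notin\Gamma$, then $\neg\Box\neg\neg\xi\in\Delta$; hence $\Delta^\Box\subseteq\Gamma$. Moreover $\Delta^\Box$ contains $\top$, is closed under $\wedge$ and is disjoint from $J$. So $\Theta\cup\Gamma^\flat\cup\Delta^\Box$ has a maximal extension $\Gamma'$. This proves \eqref{eq:triangle}.

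Put $\Gamma_1=\Gamma$ and $\Gamma_2=\Gamma'$. Choose a maximal $\Gamma_0\supseteq\Theta$ with $\Gamma_0^\Box\subseteq\Delta^\Box$ for which $\Gamma_0^\Box$ is minimal under inclusion. Zorn's lemma applies here: given a chain of sets $\Delta_i^\Box$, the set $\Theta\cup\{\neg\Box\xi\mid\xi\notin\Delta_i^\Box\text{ for some }i\}$ is consistent. Now apply \eqref{eq:triangle} to $\Gamma_0$. We obtain a dual $\Gamma_3$ and a set $\Delta_1$ with $\Delta_1^\Box\subseteq\Gamma_0\cap\Gamma_3$. Then $\Delta_1^\Box\subseteq\Gamma_0^\Box$, and equality holds by minimality. Hence $\Gamma_0^\Box$ is included in all four sets.
\end{proof}

For maximal $\Gamma\supseteq\bgl$, the set $\Gamma^\tri=\{\vphi\mid\tri\vphi\in\Gamma\}$ is a theory. Its closure under $\core$ is precisely what $\core^\tri$ asserts.

\begin{lem}[Truth]\label{lem:truth}
Let $\Theta$ be a theory, $h$ the valuation of a $\Theta$-square, and $\Sigma$ a finite set closed under subformulas. There is an $\bA$-model with a least point $r$ such that $|\xi|_r=h(\xi)$ for all $\xi\in\Sigma$, and $\Sigma\cap\Theta$ holds throughout the model.
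\end{lem}

\begin{proof}
We build a tree whose nodes $x$ carry valuations $h_x$ of squares, starting with $h_r=h$. Put $\Theta_x=\{\xi\mid h_x(\tri\xi)=\one\}$. By Lemma \ref{lem:square}(i) this is the theory $\Gamma_s^\tri$, for any member $\Gamma_s$ of the square at $x$.

Suppose that $\tri\psi\in\Sigma$ and $\psi\notin\Theta_x$. By L\"ob's axiom, $(\tri\psi\ra\psi)\notin\Theta_x$. So there is a $\Theta_x$-square with $\tri\psi,\neg\psi\in\Gamma_1$, and we attach its valuation to a new child $y$ of $x$. Then $\Theta_x\cup\{\psi\}\subseteq\Theta_y$, so the tree is finite. Also $\Theta\subseteq\Theta_r$. Since the theories grow along branches, every $h_y$ designates $\Theta$, and designates $\Theta_x$ whenever $x<y$.

Put $|p|_x=h_x(p)$. Then $|\xi|_x=h_x(\xi)$ for $\xi\in\Sigma$, by induction on $\xi$. Indeed, if $h_x(\tri\psi)=\one$ then $h_y(\psi)$ is designated for all $y>x$, and if $h_x(\tri\psi)=\zero$ then it is undesignated for some child $y$.
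\end{proof}

\begin{prop}[Adequacy]\label{prop:adeq}
If $\Theta$ is a theory, $\theta\in\Theta$ and $\vphi\notin\Theta$, then $\vphi$ fails at some point of an $\bA$-model throughout which $\theta$ holds. In particular, $\bgl$ is the set of formulas that hold throughout every $\bA$-model.
\end{prop}

\begin{proof}
Take a $\Theta$-square with $\neg\vphi\in\Gamma_1$, and apply Lemma \ref{lem:truth} to the subformulas of $\theta$ and $\vphi$. Soundness is Lemma \ref{lem:ksound}.
\end{proof}

\subsection{Reduction to $\gl$}
Assign to each variable $p$ seven new variables of its own. Choose satisfiable Boolean combinations $[p=a]$ of them, for $a\in\bA$, such that every truth assignment satisfies exactly one. We define $\Box$-free formulas $[\vphi=a]$ and $\vphi^\sharp$ by recursion. Let
\[
\vphi^\sharp:=\bigvee_{a\text{ designated}}[\vphi=a],\qquad
[\vphi\wedge\psi=a]:=\bigvee_{b\wedge c=a}([\vphi=b]\wedge[\psi=c]),
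\]
and follow the tables of $\top,\neg,\Box$ in the same way. Let $[\tri\vphi=a]$ be $\tri\vphi^\sharp$ if $a=\one$, $\neg\tri\vphi^\sharp$ if $a=\zero$, and $\bot$ otherwise.

By a \emph{$\gl$-model} we mean a two-valued Kripke model for the new variables on a finite strict partial order. Each $\gl$-model determines an $\bA$-model, and all $\bA$-models arise in this way. By induction, $[\vphi=a]$ is true at $x$ just in case $|\vphi|_x=a$. So $\vphi^\sharp$ is true at $x$ just in case $\vphi$ holds there. Consequently $\bgl\vdash\vphi$ if and only if $\gl\vdash\vphi^\sharp$, and $\bgl$ is decidable.

\begin{lem}[Connecting Lemma]\label{lem:connect}
Let $\Theta$ be a theory, and let $\Theta^\sharp$ be the least $\gl$-theory containing $\theta^\sharp$ for all $\theta\in\Theta$. Then $\vphi\in\Theta$ if and only if $\vphi^\sharp\in\Theta^\sharp$, and the two theories have the same height. If $\Theta$ is disjunctive, so is $\Theta^\sharp$.
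\end{lem}

\begin{proof}
By the completeness of $\gl$, we have $\gamma\in\Theta^\sharp$ just in case there is a $\theta\in\Theta$ such that $\gamma$ is true throughout every $\gl$-model throughout which $\theta^\sharp$ is. So the first claim follows from Proposition \ref{prop:adeq}. The heights agree because $(\tri^n\bot)^\sharp$ is equivalent to $\tri^n\bot$ in $\gl$.

Let $\Theta$ be disjunctive. Then $\Theta^\sharp$ is consistent, and so is $\Theta\cup\{\neg\tri\psi\mid\psi\notin\Theta\}$. Hence there is a $\Theta$-square whose valuation $h$ satisfies $h(\tri\psi)=\one$ exactly when $\psi\in\Theta$.

Suppose that $\gamma_1,\gamma_2\notin\Theta^\sharp$, and let $\theta\in\Theta$. Let $\Sigma$ be the set of subformulas of $\theta$. For each of $\gamma_1$, $\gamma_2$ and the $\psi^\sharp$ with $\psi\in\Sigma\setminus\Theta$, choose a $\gl$-model that refutes it somewhere and throughout which $\Sigma\cap\Theta$ holds. Put a new root $r$ below the disjoint union of these models, with $|p|_r=h(p)$. A formula of $\Sigma$ holds at all points above $r$ just in case it lies in $\Theta$. By induction, $|\xi|_r=h(\xi)$ for $\xi\in\Sigma$. So $\theta$ holds at $r$ as well, while $\tri\gamma_1\vee\tri\gamma_2$ is false there. Since $\theta$ was arbitrary, this disjunction is not in $\Theta^\sharp$.
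\end{proof}

\section{Kripke-Feferman truth}\label{sec:kf}

\subsection{Axioms and fixed points}
As in \cite{ns21}, the language of $\pa$ has finitely many primitive recursive function symbols, enough for direct self-reference, and $\lt$ adds the predicate $\T$. The logical primitives are $\neg,\wedge,\forall$. We identify expressions with their codes. The \emph{Strong Kleene jump} $\Phi(P)$ consists of the following $\lt$-sentences:
\begin{itemize}[label=-]
\item the true closed equations and the negations of the false ones;
\item $\T t$, if $\val(t)\in P$; and $\neg\T t$, if $\val(t)$ is not a sentence or its negation is in $P$;
\item $\neg\neg A$, if $A\in P$;
\item $A\wedge B$, if $A,B\in P$; and $\neg(A\wedge B)$, if $\neg A\in P$ or $\neg B\in P$;
\item $\forall vA$, if $A(\bar n)\in P$ for all $n$; and $\neg\forall vA$, if $\neg A(\bar n)\in P$ for some $n$.
\end{itemize}
The theory $\kf$ extends $\pa$ by induction for $\lt$ and the \emph{truth axiom} $\forall x(\T x\lra x\in\Phi(\T))$.\footnote{The truth axiom amounts to the axioms $\kf1$--$\kf9$ of \cite{ns21} together with the statement that only sentences are true. That statement holds in all fixed points but is not on their list. Theorem \ref{thm:nine} holds with or without it, by the same proof. We do need it for Lemma \ref{lem:dual}(i), and hence for the soundness of $\core$.} Its models have the form $(\M,X)$ with $X$ a fixed point of $\Phi$ over $\M\vDash\pa$.

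A sentence of $\M$ is a \emph{glut} of $X$ if it lies in $X$ together with its negation, and a \emph{gap} if neither lies in $X$. The fixed point is \emph{consistent} if it has no gluts, and \emph{complete} if it has no gaps. Its \emph{dual} $X^d$ is the set of sentences whose negations are not in $X$. Thus $X$ is consistent just in case $X\subseteq X^d$, and complete just in case $X^d\subseteq X$. The use of duals is standard; see \cite{can89}.

\begin{lem}\label{lem:dual}
Let $X$ be a fixed point over $\M$.
\begin{enumerate}
\item $X^d$ is a fixed point, and $X^{dd}=X$.
\item If $Z\subseteq X\cap X^d$ is a fixed point, then every standard sentence in $Z$ holds in both $(\M,X)$ and $(\M,X^d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a sentence $A$ we have $A\in X^d$ iff $\neg A\notin X$, and $\neg A\in X^d$ iff $A\notin X$. So $X^{dd}=X$. Next, $\T t\in X^d$ iff $\val(t)$ is a sentence whose negation is not in $X$, iff $\val(t)\in X^d$. Likewise $\neg\T t\in X^d$ iff $\val(t)\notin X$, iff $\val(t)$ is not a sentence or its negation is in $X^d$. The clauses for equations and double negations are immediate, and the others follow by De Morgan's laws.

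(ii) We show, by induction on a standard formula, that its instances by numerals of $\M$ hold in $(\M,X)$ if they are in $Z$, and fail if their negations are in $Z$. If $\T t\in Z$, then $\val(t)\in Z\subseteq X$. If $\neg\T t\in Z$, then $\neg\T t\in X^d$, and so $\val(t)\notin X$. The remaining cases follow directly from the clauses of $\Phi$. By (i) the same argument applies to $X^d$.
\end{proof}

Fix a computable sequence of distinct truth tellers $\tau_j=\T t_j$, where $\val(t_j)=\tau_j$. A \emph{seed} is a set $E$ of sentences of the forms $\tau_j$ and $\neg\tau_j$. A sentence of either form lies in $\Phi(P)$ just in case it lies in $P$. So iterating $\Phi$ on $E$ over $\nat$ yields a least fixed point $X_E\supseteq E$, and $X_E$ contains no further sentences of these forms. Two seeds \emph{clash} if, for some $j$, one contains $\tau_j$ and the other contains $\neg\tau_j$. If $E$ and $E'$ do not clash, then the fixed point $X_{E'}^d$ includes $E$, and so
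\begin{equation}\label{eq:seed}
X_E\subseteq X_{E'}^d.
\end{equation}

\subsection{Definable fixed points}
The following lemma is well known \cite{can89,fef91}.

\begin{lem}\label{lem:pos}
$\kf$ proves $\T\gn A\lra A$ for every arithmetical sentence $A$. Moreover, if $A(x,P)$ is arithmetical apart from positive occurrences of $P$, there is an $\lt$-formula $F(x)$ such that $\kf\vdash\forall x(F(x)\lra A(x,F))$.
\end{lem}

\begin{proof}
By simultaneous induction on $B$, $\kf$ proves $\T\gn{B(\dot{\vec x})}\lra B(\vec x)$ if $\T$ occurs only positively in $B$, and $\T\gn{\neg B(\dot{\vec x})}\lra\neg B(\vec x)$ if it occurs only negatively. By diagonalization choose $B(x)$ to be $A(x,F)$, where $F(y)$ is $\T\gn{B(\dot y)}$.
\end{proof}

A \emph{definable fixed point} is an $\lt$-formula $F(x)$, without parameters, such that $\kf\vdash\forall x(F(x)\lra x\in\Phi(F))$. The dual $\T^d$ is an example. The next lemma provides the fixed point after which $\core$ is named.

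\begin{lem}[Core]\label{lem:core}
There is a definable fixed point $C$ such that $\kf$ proves $C\subseteq\T\cap\T^d$.
\end{lem}

\begin{proof}
We argue in $\kf$. Put $Y=\T\cap\T^d$. By monotonicity, $\Phi(Y)\subseteq Y$. Consider the stage comparison equations
\begin{align}
x\preceq y&\lra x\in\Phi(\{u\mid u\prec y\}),\label{eq:st1}\\
y\prec x&\lra x\notin\Phi(\{u\mid y\not\preceq u\}).\label{eq:st2}
\end{align}
If we take \eqref{eq:st1} as the definition of $\preceq$, then the right-hand side of \eqref{eq:st2} is positive in $\prec$. So Lemma \ref{lem:pos}, with a pairing function, gives a definable solution. Call $y$ \emph{settled} if $y\in Y$, $y\preceq y$, and for all $u,v$,
\[
u\prec y\lra y\not\preceq u,\qquad u\prec y\ra u\preceq y,\qquad v\preceq u\wedge u\preceq y\ra v\preceq y.
\]
Let $C$ consist of those $y$ such that $y\preceq y$ and every $u\preceq y$ is settled. The members of $C$ are settled, so $C\subseteq Y$.

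Let $y\in C$. By the last two conditions, $u\preceq y$ and $u\prec y$ each imply $u\in C$. Since $y\preceq y$, equation \eqref{eq:st1} gives $y\in\Phi(C)$. Hence $C\subseteq\Phi(C)$. Moreover $\{u\mid u\prec y\}=\{u\mid y\not\preceq u\}$, so the two equations show that $y\prec z$ is equivalent to $z\not\preceq y$. We conclude:
\begin{equation}\label{eq:st3}
\text{if $y\in C$ and $z\notin C$, then $y\prec z$, $y\preceq z$, $z\not\prec y$ and $z\not\preceq y$.}
\end{equation}

Now let $x$ be any element of $\Phi(C)\setminus C$. For $z\notin C$, both $\{u\mid u\prec z\}$ and $\{u\mid z\not\preceq u\}$ include $C$, by \eqref{eq:st3}. Hence $x\preceq z$ by \eqref{eq:st1}, and $z\not\prec x$ by \eqref{eq:st2}. Combining this with \eqref{eq:st3} for $x$, we get
\[
\{u\mid u\prec x\}=C=\{u\mid x\not\preceq u\},\qquad\{u\mid u\preceq x\}=\Phi(C).
\]
In particular $u\in\Phi(C)$ and $v\preceq u$ imply $v\in\Phi(C)$, whether or not $u\in C$. Since $C\subseteq\Phi(C)\subseteq\Phi(Y)\subseteq Y$, it follows that $x$ is settled. Thus every element of $\Phi(C)$ is settled. But then any such $x$ belongs to $C$, a contradiction. So $\Phi(C)=C$.
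\end{proof}

Call a sentence $\alpha$ \emph{paradoxical} if $\kf\vdash\T\gn\alpha\lra\T\gn{\neg\alpha}$. The \emph{position} of $(\M,X)$ relative to a pair $(\alpha,\beta)$ of paradoxical sentences is $0$, $1$, $2$ or $3$, according as $X$ contains neither, only $\alpha$, only $\beta$, or both. Fix two distinct liars $\lambda_i=\neg\T l_i$, where $\val(l_i)=\lambda_i$ for $i=1,2$. They are paradoxical. Let $\pi_s$ be the sentence saying that the position relative to $(\lambda_1,\lambda_2)$ is $s$. We write $A^F$ for the result of substituting $F$ for the predicate $\T$ in $A$, leaving all terms unchanged.

\begin{lem}\label{lem:liar}
For each $s\in I$ there is a definable fixed point $F$ with $\kf\vdash\pi_s^F$.
\end{lem}

\begin{proof}
Let $\Lambda\subseteq\{\lambda_1,\lambda_2\}$ be the set of liars that are true in position $s$. By Lemma \ref{lem:pos}, take $F$ with $F=(\Phi(F)\setminus\{\lambda_1,\lambda_2\})\cup\Lambda$ provably in $\kf$. Then $F$ and $\Phi(F)$ agree except possibly on the two liars. They agree there too, since $\lambda_i\in\Phi(F)$ iff $\neg\lambda_i\in F$, iff $\T l_i\in F$, iff $\lambda_i\in F$.
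\end{proof}

\subsection{Schematic extensions}
\begin{de}
A \emph{schematic extension} $S$ of $\kf$ is given by an elementary set of formulas $B(P)$ in the arithmetical language with a predicate variable $P$. Its axioms are those of $\kf$ and the universal closures of all $\lt$-instances of these formulas. $\Prv$ is the standard provability predicate for this presentation.
\end{de}

Examples are $\kf$ itself, $\kf$ with arithmetical axioms, and $\kf$ with transfinite induction along an elementary ordering. Let $F$ be a definable fixed point. The map $A\mapsto A^F$ sends the truth axiom to a theorem of $\kf$. It sends every other axiom of $S$ to an axiom of $S$, up to renaming of variables. So it transforms proofs into proofs, verifiably in $\pa$:
\begin{equation}\label{eq:int}
\pa\vdash\Prv\gn A\ra\Prv\gn{A^F}.
\end{equation}
With Lemma \ref{lem:liar} this gives, for arithmetical $A$ and each $s\in I$,
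\begin{equation}\label{eq:cons}
\pa\vdash\Prv\gn{\pi_s\ra A}\ra\Prv\gn A.
\end{equation}

\section{Truth-theoretic completeness}\label{sec:main}

A \emph{realization} $\star$ assigns an $\lt$-sentence to each variable. We extend it to formulas so that it commutes with $\neg$ and $\wedge$, and
\[
\top^\star=(0=0),\qquad(\Box\vphi)^\star=\T\gn{\vphi^\star},\qquad(\tri\vphi)^\star=\Prv\gn{\vphi^\star}.
\]
In a model $(\M,X)$ of $\kf$, let $v(A)\in\bB$ record which of $A$, $\T\gn A$ and $\T\gn{\neg A}$ hold. By the truth axiom, $v$ turns $0=0$, $\neg$, $\wedge$ and $A\mapsto\T\gn A$ into the operations of $\bB$. Arithmetical sentences receive classical values.

\subsection{The modal logics of $\kf$ and of its extensions}
The \emph{modal logic} of an $\lt$-theory $S$ is the set of $\vphi\in\lbox$ such that $S\vdash\vphi^\star$ for every realization $\star$.

\begin{theo}\label{thm:nine}
The modal logic of $\kf$ is $\bmm$. The modal logics of the consistent extensions of $\kf$ in $\lt$ are exactly $\bmm$ and the eight logics ${\sf L}(\N,\N')$. Each of them is the modal logic of an r.e.\ extension.
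\end{theo}

\begin{proof}
In any model of $\kf$, the values $v(A)$ of the standard sentences form a subalgebra of $\bB$. It contains the value of a liar, so it is one of $\bB_\Out,\bB_\D,\bB_\In,\bB_\Dc,\bB$. The modal logic of $S$ consists of the formulas valid in the algebras of all models of $S$. By Proposition \ref{prop:eight} it is one of the nine logics.

It remains to show that all five algebras occur. For then $\kf$ has modal logic $\bmm$, and each of the nine logics $L$ is the modal logic of $\kf$ together with all realizations of members of $L$.

If $X$ is consistent, then Lemma \ref{lem:dual}(ii) with $Z=X$ shows that the algebra is $\bB_\Out$. Conversely, if $X$ has a glut, standard or not, then the logically false sentence $\exists x(\T x\wedge\neg\T x)$ is in $X$, and the algebra is not $\bB_\Out$. Similarly, using $Z=X^d$ and $\forall x(\T x\vee\neg\T x)$, the algebra is $\bB_\In$ just in case $X$ is complete. By \eqref{eq:seed}, $X_\varnothing$ is consistent and its dual is complete. So these two algebras occur.

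Let $X_j$ be the fixed point with seed $\{\tau_j,\neg\tau_j\}$. It has a glut and a gap, so its algebra is $\bB$. For $j\ne k$ we have $X_j\subseteq X_k^d$ by \eqref{eq:seed}. Hence each sentence is a glut of at most one $X_j$. By compactness, $\kf$ has a model with a glut but without standard gluts. Its algebra must be $\bB_\D$. The dual model has a gap but no standard gaps, so its algebra is $\bB_\Dc$.
\end{proof}

The proof also shows that an extension of $\kf$ proves all realizations of $\faith$ just in case it proves that $\T$ is either consistent or complete.

\subsection{The logic of truth and provability}
In this subsection $S$ is a consistent schematic extension of $\kf$. Its \emph{height} is the least $n$ with $S\vdash(\tri^n\bot)^\star$, or $\infty$ if there is none. The height is $\infty$ whenever $S$ is $\Sigma_1$-sound. We put
\[
{\rm Th}_S(\star)=\{\vphi\in\lbt\mid S\vdash\vphi^\star\}.
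\]
The following two theorems are our main results.

\begin{theo}\label{thm:joint}
Let $S$ have height $n\le\infty$. For all $\vphi\in\lbt$, $\bgl_n\vdash\vphi$ if and only if $S\vdash\vphi^\star$ for all realizations $\star$. Moreover, $\bgl_n={\rm Th}_S(\star)$ for a single computable $\star$. In particular, $\bgl$ is the logic of truth and provability of $\kf$.
\end{theo}

\begin{theo}\label{thm:exact}
A set $\Theta\subseteq\lbt$ equals ${\rm Th}_S(\star)$ for some computable realization $\star$ if and only if $\Theta$ is an r.e.\ theory and
\begin{enumerate}
\item $\Theta$ is disjunctive, in case $S$ is $\Sigma_1$-sound;
\item $\Theta$ has the same height as $S$, in case $S$ is not $\Sigma_1$-sound.
\end{enumerate}
\end{theo}

We begin with soundness.

\begin{lem}[Soundness]\label{lem:sound}
${\rm Th}_S(\star)$ is a theory, for every realization $\star$.
\end{lem}

\begin{proof}
The axioms of $\bmm$ follow from the truth axiom. The axioms of $\gl$ and necessitation follow from the derivability conditions and L\"ob's theorem. The axioms for $\Box\tri$ and $\Box\neg\tri$ follow from Lemma \ref{lem:pos}.

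Let $A_1,A_2$ be the realizations of the premises of an instance of $\core$, and let $B$ be that of its conclusion. We claim that
\[
\kf\vdash A_1^C\wedge A_2^{\T^d}\ra B,
\]
with $C$ as in Lemma \ref{lem:core}. Suppose that a model $(\M,X)$ of $\kf$ satisfies the antecedent, and also $\vphi^\star$ and $\T\gn{\neg\zeta^\star}$. By $A_1^C$, the fixed point $C$ contains $\neg\vphi^\star$ or $\chi^\star$. Lemma \ref{lem:dual}(ii) excludes the former, and shows that $\chi^\star$ holds in $(\M,X^d)$. That model also satisfies $A_2$. Since $\neg\zeta^\star\in X$, we have $\zeta^\star\notin X^d$. Hence $\eta^\star\notin X^d$, which means that $\neg\eta^\star\in X$. This proves the claim.

By \eqref{eq:int}, $\pa$ now proves $\Prv\gn{A_1}\wedge\Prv\gn{A_2}\ra\Prv\gn B$. This is the realization of $\core^\tri$, and its truth gives closure under $\core$.
\end{proof}

For completeness we use the two liars to name all elements of $\bA$. Arithmetical sentences will then select the value of each variable. Since the position of the liars has no arithmetical consequences, provability of the resulting sentences reduces to provability of arithmetical ones.

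\begin{lem}[Witnesses]\label{lem:wit}
Let $\alpha,\beta$ be paradoxical. For each $a\in\bA$ there is a sentence $\sigma_a^{\alpha,\beta}$ that has value $a[s]$ in every model of $\kf$ whose position relative to $(\alpha,\beta)$ is $s$.
\end{lem}

\begin{proof}
Let $U_1=\{1,3\}$, $U_2=\{2,3\}$ and $g_i=(\varnothing,U_i)$. Note that $U_i^d=U_i$. The sentences $\alpha\wedge\neg\alpha$ and $\beta\wedge\neg\beta$ serve for $g_1$ and $g_2$. So it suffices to show that these two elements generate $\bA$. Every $O\subseteq I$ is the first component of a Boolean combination $c$ of $\Box g_1$ and $\Box g_2$. Then $g_i\vee(\neg g_i\wedge c)=(O,U_i)$. The conjunction and disjunction of these two elements are $(O,\{3\})$ and $(O,\{1,2,3\})$. Together with $\top$ and $\bot$, this exhausts $\bA$.
\end{proof}

Let $\circ$ assign arithmetical sentences to the variables used in the translation $\sharp$. Extend it to $\Box$-free formulas by reading $\tri$ as $\Prv$. We define a realization $\bullet$ by
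\[
p^\bullet:=\bigvee_{a\in\bA}\big([p=a]^\circ\wedge\sigma_a^{\lambda_1,\lambda_2}\big).
\]
It is computable if $\circ$ is.

\begin{lem}[Main Lemma]\label{lem:main}
For every $\vphi\in\lbt$:
\begin{enumerate}
\item in each model of $\kf+\pi_s$ exactly one sentence $[\vphi=a]^\circ$ holds, and for this $a$ we have $v(\vphi^\bullet)=a[s]$;
\item $\pa\vdash\Prv\gn{\vphi^\bullet}\lra\Prv\gn{\vphi^{\sharp\circ}}$.
\end{enumerate}
In particular, $S\vdash\vphi^\bullet$ if and only if $S\vdash\vphi^{\sharp\circ}$.
\end{lem}

\begin{proof}
We first show that (i) for $\vphi$ implies (ii) for $\vphi$. Let $A_s$ be the disjunction of the arithmetical sentences $[\vphi=(O,U)]^\circ$ with $s\in O$. By (i), $\kf$ proves
\[
\vphi^{\sharp\circ}\ra\vphi^\bullet,\qquad\vphi^\bullet\ra(\pi_s\ra A_s),\qquad\bigwedge_{s\in I}A_s\ra\vphi^{\sharp\circ}.
\]
The first implication gives (ii) from right to left. The other two, with \eqref{eq:cons}, give the converse.

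We now prove (i) by induction on $\vphi$. For a variable, the one true sentence $[p=a]^\circ$ has value $110$ and the others have value $001$. So $v(p^\bullet)=a[s]$ by Lemma \ref{lem:wit}. The cases of $\top,\neg,\wedge,\Box$ hold because $v$ and $a\mapsto a[s]$ respect these operations. Finally, $(\tri\psi)^\bullet$ is arithmetical, and by (ii) for $\psi$ it is equivalent to $[\tri\psi=\one]^\circ$. So its value is $\one[s]$ if that sentence holds, and $\zero[s]$ if $[\tri\psi=\zero]^\circ$ holds instead.
\end{proof}

The arithmetical input is the following theorem.

\begin{fact}[Shavrukov \cite{sha93}; see also \cite{zam94}]\label{fact:sha}
Let $S_0$ be a consistent, elementarily axiomatized arithmetical theory extending $\pa$, and let $\Xi$ be an r.e.\ $\gl$-theory. Suppose that either $S_0$ is $\Sigma_1$-sound and $\Xi$ is disjunctive, or $S_0$ is not $\Sigma_1$-sound and has the same height as $\Xi$. Then there is a computable arithmetical realization $\circ$, with $\tri$ read as provability in $S_0$, such that $\Xi=\{\gamma\mid S_0\vdash\gamma^\circ\}$.
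\end{fact}

We may use Fact \ref{fact:sha} with $S$ in place of $S_0$. To see this, axiomatize the arithmetical theorems of $S$ by Craig's trick. Then $\pa$ proves that the two provability predicates agree on arithmetical sentences, so the two readings of each $\gamma^\circ$ are equivalent in $\pa$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For computable $\star$, the set ${\rm Th}_S(\star)$ is r.e., and it is a theory by Lemma \ref{lem:sound}. It has the height of $S$ by definition, and it is disjunctive if $S$ is $\Sigma_1$-sound.

Conversely, let $\Theta$ satisfy the conditions. By Lemma \ref{lem:connect}, Fact \ref{fact:sha} applies to $\Theta^\sharp$. Let $\circ$ be the resulting realization. By Lemmas \ref{lem:connect} and \ref{lem:main},
\[
\vphi\in\Theta\iff\vphi^\sharp\in\Theta^\sharp\iff S\vdash\vphi^{\sharp\circ}\iff S\vdash\vphi^\bullet.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
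By Lemma \ref{lem:sound}, every ${\rm Th}_S(\star)$ includes $\bgl_n$. The theory $\bgl_n$ is r.e., and it has height $n$ by Lemma \ref{lem:ksound} applied to finite chains. Also $\bgl$ is disjunctive by Proposition \ref{prop:adeq}, since two countermodels can be placed above a common root. So Theorem \ref{thm:exact} applies to $\bgl_n$.
\end{proof}

We now return to the language of truth alone. A rule $\vphi_1,\dots,\vphi_k/\psi$ of $\lbox$ is \emph{admissible in $S$} if, under every realization for which $S$ proves the premises, $S$ proves the conclusion.

\begin{cor}\label{cor:rules}
Let $S$ be any consistent schematic extension of $\kf$.
\begin{enumerate}
\item A set $\Theta\subseteq\lbox$ equals ${\rm Th}_S(\star)\cap\lbox$ for some computable $\star$ if and only if it is consistent, r.e.\ and closed.
\item A rule is admissible in $S$ if and only if its conclusion is derivable from its premises and $\bmm$ by modus ponens and $\core$. This is so if and only if the rule preserves designated values in $\bA$. In particular, admissibility is decidable.
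\end{enumerate}
\end{cor}

\begin{proof}
(i) Necessity follows from Lemma \ref{lem:sound}. Let $\Theta$ be consistent, r.e.\ and closed. Call a valuation in $\bA$ \emph{good} if it designates all of $\Theta$. By Lemma \ref{lem:square}, good valuations exist, and every $\vphi\in\lbox\setminus\Theta$ is undesignated under one of them.

Let $\Xi$ be the $\gl$-theory generated by the Boolean formulas $\theta^\sharp$ for $\theta\in\Theta$, together with $\tri^n\bot$ if $S$ has finite height $n$. Then $\Xi$ is true throughout any finite chain whose points carry good valuations and whose number of points does not exceed the height of $S$. So $\Xi$ has the height of $S$. One-point chains show that, for $\vphi\in\lbox$, we have $\vphi^\sharp\in\Xi$ just in case $\vphi\in\Theta$. If $S$ is $\Sigma_1$-sound, then $\Xi$ is disjunctive: two countermodels throughout which $\theta^\sharp$ is true can be placed above a root with a good valuation. Now apply Fact \ref{fact:sha} and Lemma \ref{lem:main}.

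(ii) Let $\Theta$ be the least closed subset of $\lbox$ containing the premises. If the conclusion is in $\Theta$, the rule is admissible by Lemma \ref{lem:sound}, and preserves designated values by Lemma \ref{lem:ksound}. Otherwise it is inadmissible by (i), and fails in $\bA$ by Lemma \ref{lem:square}.
\end{proof}

\subsection{The logics of Kripke's fixed points}
We next determine the principles that are true in a given fixed-point model. They depend only on whether the fixed point has gaps and whether it has gluts.

\begin{theo}\label{thm:true}
Let $S$ be a schematic extension of $\kf$, and let $(\nat,X)\vDash S$. Then $(\nat,X)\vDash\vphi^\star$ for all realizations $\star$ if and only if $\vphi$ follows by modus ponens from $\bgl$, the schema $\tri\xi\ra\xi$, and
\begin{enumerate}
\item nothing else, if $X$ is neither consistent nor complete;
\item $\Out$ and $\tri(\chi\wedge\Box\eta\ra\Box\zeta)\ra(\Box\chi\wedge\Box\neg\zeta\ra\Box\neg\eta)$, if $X$ is consistent;
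\item $\In$ and $\tri(\chi\wedge\Box\eta\ra\Box\zeta)\ra(\neg\Box\neg\chi\wedge\Box\neg\zeta\ra\Box\neg\eta)$, if $X$ is complete.
\end{enumerate}
\end{theo}

\begin{proof}
The soundness of $\bgl$ and of $\tri\xi\ra\xi$ follows from $(\nat,X)\vDash S$. Apply Lemma \ref{lem:dual}(ii) with $Z=X$ in case (ii), and with $Z=X^d$ in case (iii). This gives $\Out$ and $\In$, respectively. It also shows that if $\Box\chi$, respectively $\neg\Box\neg\chi$, is realized by a truth of $(\nat,X)$, then $\chi^\star$ holds in $(\nat,X^d)$. The latter is a model of $S$, so the remaining schemata follow as in Lemma \ref{lem:sound}.

Conversely, let $\Gamma$ be a maximal set containing the relevant axioms and $\neg\vphi$. Then $\Theta=\Gamma^\tri$ is a theory included in $\Gamma$. We first find $k\in I$, a $\Theta$-square with $\Gamma_k=\Gamma$, and paradoxical $\alpha,\beta$ relative to which $(\nat,X)$ has position $k$.

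In case (i), take $k=1$ and use Lemma \ref{lem:square}. For a sentence $A$ put
\[
m(A):=(A\wedge\neg A)\vee(\lambda_1\wedge(A\vee\neg A)).
\]
In $\kf$, both $\T\gn{m(A)}$ and $\T\gn{\neg m(A)}$ are equivalent to the statement that at least two of $A,\neg A,\lambda_1$ are true. So $m(A)$ is paradoxical. Let $\alpha=m(A)$ for a glut $A$ of $X$, and $\beta=m(B)$ for a gap $B$.

In the other cases, let $\alpha,\beta$ be the liars. In case (ii) take $k=0$ and $Q=\Gamma^\Box$. In case (iii) take $k=3$ and $Q=\{\chi\mid\Box\neg\chi\notin\Gamma\}$. The set $Q$ contains $\top$ and is closed under $\wedge$, and $Q\subseteq\Gamma$ by $\Out$ or $\In$. By \eqref{eq:flat} and the additional schema, $\Theta\cup\Gamma^\flat\cup Q$ has a maximal extension $\Gamma'$. The required square is $(\Gamma,\Gamma,\Gamma',\Gamma')$ in case (ii) and $(\Gamma',\Gamma',\Gamma,\Gamma)$ in case (iii). In both cases $\Gamma_0^\Box=Q$.

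Apply Lemma \ref{lem:truth} to this square and the set $\Sigma$ of subformulas of $\vphi$. We get a model $W$ with root $r$ such that $|\vphi|_r[k]$ is undesignated. Add a point $e$ below all of $W$, and stipulate $|\xi|_e:=|\xi|_r$. Solovay's construction \cite{sol76,boo93} yields arithmetical sentences $L_x$, for $x\in W\cup\{e\}$, such that $L_e$ is true, and $\pa$ proves that exactly one of them holds and that
\[
L_x\ra\neg\Prv\gn{\neg L_y}\quad(x<y),\qquad L_x\ra\Prv\gn{\textstyle\bigvee_{y>x}L_y}\quad(x\ne e).
\]
Put
\[
p^\star:=\big(L_e\wedge\sigma^{\alpha,\beta}_{|p|_e}\big)\vee\bigvee_{x\in W}\big(L_x\wedge\sigma^{\lambda_1,\lambda_2}_{|p|_x}\big).
\]
We claim that $v(\xi^\star)=|\xi|_x[s]$ in every model of $\kf+L_x$, for all $\xi\in\Sigma$. Here $s$ is the position relative to $(\alpha,\beta)$ if $x=e$, and relative to the liars otherwise. The proof is by induction, as in Lemma \ref{lem:main}, and only the case of $\tri\xi$ is new.

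If $|\tri\xi|_x=\zero$, then $\xi$ fails at some $y\in W$ above $x$. By the induction hypothesis, $\kf\vdash\xi^\star\ra(\pi_s\ra\neg L_y)$ for some $s$. By \eqref{eq:cons}, $\pa\vdash L_x\ra\neg\Prv\gn{\xi^\star}$.

If $|\tri\xi|_x=\one$ and $x\ne e$, then $\kf\vdash L_y\ra\xi^\star$ for all $y>x$. So $\pa\vdash L_x\ra\Prv\gn{\xi^\star}$. If $|\tri\xi|_e=\one$, then $\xi\in\Theta$. So $\xi$ holds at every point, including $e$. Hence $\kf\vdash\xi^\star$ and $\pa\vdash\Prv\gn{\xi^\star}$.

This proves the claim. In $(\nat,X)$ it gives $v(\vphi^\star)=|\vphi|_r[k]$, so $\vphi^\star$ is false there.
\end{proof}

\subsection{Arbitrary extensions}
Theorem \ref{thm:nine} covers all extensions of $\kf$, whereas the later results concern schematic ones. Other extensions need not be closed under $\core$. For example, $\kf$ with the axiom that $\T$ is consistent proves $\T\gn{\lambda_1}\ra\T\gn{\bot^\star}$ and refutes $\T\gn{\neg\bot^\star}\ra\T\gn{\neg\lambda_1}$. One might still hope that each r.e.\ extension has some effective basis of rules. The next result, proved in the Appendix, shows that this is false.

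\begin{prop}\label{prop:wild}
There is an r.e.\ extension $S$ of $\kf$, true in a fixed-point model $(\nat,X)$ and with modal logic $\bmm$, such that the set of rules admissible in $S$ is not r.e. Nor is the set of $\lbt$-formulas true in $(\nat,X)$ under all realizations r.e., when $\tri$ is read as provability in $S$.
\end{prop}

\section{Conclusion}
The schemata about truth that $\kf$ proves are just the consequences of its modalized compositional clauses. What those clauses leave out is a single rule. It reflects the fact that $\kf$ can define a fixed point lying below both its truth predicate and the dual of that predicate. With this rule and its formalization, the theorems of Solovay and Shavrukov extend to truth and provability together.

We have treated only propositional languages and the Strong Kleene scheme. For the Weak Kleene theories of \cite{ns21} our realization is not available, since a disjunct with a false arithmetical guard may still make the whole sentence undefined. We leave their logics of truth and provability open.

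\section*{Appendix: Proof of Proposition \ref{prop:wild}}

We use the replacement construction of Hedrl\'in and Pultr; see \cite[Chapter 4]{hn04}. Replacing each arc by a copy of a suitable fixed graph turns a finite loopless digraph $D$ without isolated vertices into a finite simple graph $G(D)$, in such a way that there is a homomorphism $D\ra D'$ just in case there is one $G(D)\ra G(D')$.

Let $H_n$ be the graph obtained from the directed cycle whose length is the $n$th odd prime. One directed cycle maps to another just in case its length is a multiple of the other's. Taking products of primes, we see that for every finite nonempty $K_0\subseteq\omega$ there is a graph $F$ that maps homomorphically to $H_n$ exactly when $n\in K_0$.

Write $\sim$ for adjacency. With one variable $p_a$ for each vertex $a$, put
\[
\theta_n:=\bigvee_{a\in H_n}\Big(\Box p_a\wedge\bigwedge_{c\not\sim a}\Box\neg p_c\Big).
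\]
Effectively choose distinct truth tellers $\tau_{n,a}$, leaving at least one truth teller unused. Let $A_n$ be the realization of $\theta_n$ under $p_a\mapsto\tau_{n,a}$. Fix an r.e.\ set $K$ that is not recursive, and let $S=\kf+\{A_n\mid n\in K\}$.

A choice of vertices $a_n\in H_n$, for $n$ in a set $K_0\subseteq K$, determines the seed
\[
E=\{\tau_{n,a_n}\mid n\in K_0\}\cup\{\neg\tau_{n,c}\mid n\in K_0,\ c\not\sim a_n\},
\]
and $(\nat,X_E)$ satisfies $A_n$ for all $n\in K_0$. For $K_0=K$ we get a model $(\nat,X)$ of $S$. Each $\tau_{n,a_n}$ is a glut of $X$, and the unused truth teller is a gap. So the algebra of this model is $\bB$, and the modal logic of $S$ is $\bmm$.

We claim that $S$ proves some realization of $\theta_m$ just in case $m\in K$. One direction holds by construction. Suppose that $S\vdash\theta_m^\star$. Then $\theta_m^\star$ follows from $\kf$ and the $A_n$ with $n$ in some finite nonempty $K_0\subseteq K$. Take $F$ as above, with homomorphisms $f_n\colon F\ra H_n$ for $n\in K_0$. For a vertex $x$ of $F$, let $E_x$ be the seed determined by the vertices $f_n(x)$. Then $\theta_m^\star$ holds in $(\nat,X_{E_x})$. Let $g(x)\in H_m$ be the index of a disjunct that holds there.

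If $x\sim y$, then $f_n(x)\sim f_n(y)$ for all $n\in K_0$, so $E_x$ and $E_y$ do not clash. Since $p_{g(x)}^\star\in X_{E_x}$, inclusion \eqref{eq:seed} gives $\neg p_{g(x)}^\star\notin X_{E_y}$. By the choice of $g(y)$, this forces $g(x)\sim g(y)$. So $g$ is a homomorphism $F\ra H_m$, and $m\in K_0$. This proves the claim.

It follows that the rule $\theta_m/\bot$ is admissible in $S$ just in case $m\notin K$. Likewise, $\neg\tri\theta_m$ is true in $(\nat,X)$ under all realizations just in case $m\notin K$. Since the complement of $K$ is not r.e., the proposition follows.\qed

\end{document}
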